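# Double resonance in the short-range quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear response of the nearest-neighbor transverse-field Ising model at zero temperature to a slowly oscillating longitudinal field. Han, Um, and Kim found two resonance peaks numerically in the infinite-range model and proposed that such peaks accompany continuous transitions in general. We prove that in every dimension $d$ there are arbitrarily low frequencies at which the in-phase response of the short-range model has a peak on each side of the critical field. This holds at all sufficiently low frequencies for $d\ge4$, and on a set of logarithmic density one for $d=3$. For $d\ne2$, the magnetization between the peaks is shown to oscillate against the field. No scaling hypothesis or mean-field approximation is used.

## I. Introduction

Fluctuations can help a system follow a periodic force. In stochastic resonance, the response is strongest when the noise brings an internal time scale close to the driving period [1]. Near a continuous phase transition this can happen twice, because the internal time diverges at the critical point and decreases on both sides. Double peaks in the correlation between magnetization and field were found in the kinetic Ising model [2,3], and later on small-world networks and in clock models [4].

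Han, Um, and Kim [5] carried this idea to zero temperature. For the infinite-range quantum Ising model driven at frequency $\Omega=0.8$, they numerically located two transverse fields at which the gap matches the drive. They proposed that double resonance is generic at continuous transitions. The infinite-range model is special, however. Away from criticality its response comes from one harmonic mode, whose frequency is known [6].

With short-range interactions, the critical response involves many interacting modes. Scaling theory describes this response [7] and has recently been extended to periodic drives of finite amplitude [8], but it rests on scaling assumptions. Rigorous work has established sharpness, continuity, and infrared bounds for the transition [9–11]. We know of no proof of double resonance in these models.

In this paper we give one for the nearest-neighbor quantum Ising ferromagnet in every dimension. Our indicator is the in-phase response, the counterpart of the magnetization–field correlation used in classical studies. The mechanism is a reversal of phase: a gapped ground state follows a slow field, whereas the critical state has so much low-energy spectral weight that it lags by about a quarter period or more.

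Our estimate of this weight builds on the reflected currents used by Duminil-Copin and Panis [12] for the classical Ising model; see also Ref. [13]. Their applications exploit the equivalence of the lattice axes. Space and imaginary time are not equivalent in the quantum model, so we use instead a self-improving inequality for the time autocorrelation. The square lattice is a borderline case and needs a separate argument.

## II. Results

Consider a periodic $d$-dimensional cubic lattice of even side $L$, with Pauli matrices $\sigma_j^\alpha$ and Hamiltonian

$$H=-\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j-g\sum_j\sigma^x_j-h\sum_j\sigma^z_j. \tag{1}$$

We write $\sigma_j=\sigma_j^z$. The static field $h$ breaks the symmetry: we take $L\to\infty$ and then $h\downarrow0$. Let $m$ be the resulting magnetization and $g_c$ the critical field.

The drive is a longitudinal field $h_0e^{\Gamma t}\cos\Omega t$, switched on from $t=-\infty$. Put $\zeta=\Omega+i\Gamma=re^{i\theta}$. To first order in $h_0$, the magnetization changes by $h_0\,\mathrm{Re}[\chi_g(\zeta)e^{-i\zeta t}]$, where $\chi_g$ is the Kubo susceptibility per site. The in-phase response and its heights on the two sides of the transition are

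$$F(g)=\mathrm{Re}\,\chi_g(\zeta),\qquad P_-=\sup_{g<g_c}F(g),\qquad P_+=\sup_{g>g_c}F(g).$$

We show below that $F\to0$ as $g\to0$ and as $g\to\infty$. We therefore say that *double resonance* occurs at $\zeta$ if

$$P_\pm>0\quad\text{and}\quad F(g_c)<\min(P_-,P_+). \tag{2}$$

The finite-lattice response is continuous in $g$ and converges pointwise to $F$. Under (2), it thus has a local maximum on each side of $g_c$ when $h$ is small and $L$ is then large.

The *density* of a set $\mathcal R\subset(0,1)$ means $\lim_{r\to0}|\ln r|^{-1}\int_r^1\mathbf 1_{\mathcal R}(s)\,ds/s$. Upper density is defined with $\limsup$.

**Theorem.** *Let $0<\theta\le\pi/6$. In every dimension there is $c>0$ such that, for all sufficiently small $r$ and uniformly in $\theta$,*

$$P_+\ge\frac4{5r},\qquad P_-\ge c. \tag{3}$$

*The following statements hold as $r\to0$, with $\theta$ fixed except in (iii).*

*(i) If $d\ge4$, then $\zeta^2\chi_{g_c}(\zeta)$ tends to a negative constant. Double resonance therefore occurs for all small $r$. Moreover, $P_+$ is of order $r^{-2}$, and $F$ reaches this order at a field $g>g_c$ where the gap is of order $r$.*

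*(ii) If $d=3$, then $F(g_c)=-r^{-2+o(1)}$ along a set of density one, on which double resonance occurs.*

*(iii) If $d=2$, then for every $0<\lambda<1$ there are $\zeta$, with $r$ and $\theta$ both arbitrarily small, such that $F(g_c)\le\lambda\min(P_-,P_+)$. Double resonance occurs at these $\zeta$.*

*(iv) If $d=1$, then $F(g_c)\to-\infty$ along a set of positive upper density, on which double resonance occurs.*

*(v) In every dimension there is a set of density one along which, for each $0<\delta<g_c$, the suprema of $F$ over $(g_c-\delta,g_c)$ and over $(g_c,g_c+\delta)$ both tend to $+\infty$.*

For $d\ne2$, the frequency set in (v) can be intersected with that in (i), (ii), or (iv). Along the intersection both peaks diverge, and $F$ changes sign on both sides of $g_c$ at fields that converge to $g_c$.

### Known facts and spectral representation

We use the following standard results.

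**(A)** Imaginary-time correlations are limits of those of a classical ferromagnet. With time step $\delta$, its spatial couplings are $\delta$ and its temporal couplings satisfy $\tanh J_t=e^{-2g\delta}$. Griffiths' inequalities apply. The limiting state exists and is translation invariant, and the truncated correlation

$$G(j,t)=\langle\sigma_{(0,0)};\sigma_{(j,t)}\rangle$$

tends to zero as $|t|\to\infty$. Where $m=0$, the state is independent of boundary conditions and continuous in $g$ [9].

**(B)** One has $0<g_c<\infty$, and $m>0$ exactly when $g<g_c$. For $g>g_c$, $G$ decays exponentially in space and time. The static susceptibility diverges as $g\downarrow g_c$ [9,10].

**(C)** Let $\varepsilon(q)=2\sum_\mu(1-\cos q_\mu)$, and let $E_0$ be the ground-state energy. For real $f$ with $\sum_jf_j=0$, Gaussian domination [11] gives

$$H-\sum_jf_j\sigma_j\ge E_0-\tfrac12Q(f),\qquad Q(f)=L^{-d}\sum_{q\ne0}\frac{|\hat f(q)|^2}{\varepsilon(q)}.$$

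**(D)** In real time, $\|[\sigma_j(t),\sigma_0]\|$ is at most a constant times $e^{v_0|t|-|j|}$, uniformly in $L$ and for bounded $g,h$ [14].

**(E)** The ordered ground state has a gap for small $g$ [15]. For $d=1$ it has a gap for every $g<g_c$, and at $g_c$ the correlation $G(j,0)$ is of order $|j|^{-1/4}$ [16].

**(F)** In a finite classical ferromagnet at zero field, the Simon–Lieb inequality [17] states that, for $a\in S$ and $z\notin S$,

$$\langle\sigma_a\sigma_z\rangle\le\sum_{b\in S,\,v\notin S}\langle\sigma_a\sigma_b\rangle_S\,\tanh J_{bv}\,\langle\sigma_v\sigma_z\rangle.$$

Here $\langle\sigma_a\sigma_b\rangle_S$ refers to the zero-field model on $S$ with free boundary. It is set to zero unless $a,b\in S$.

Below, $\lesssim$ hides a constant independent of the running variables, and $\int_q$ is the normalized Brillouin-zone integral.

Let $\sigma_q=L^{-d/2}\sum_je^{iq\cdot j}\sigma_j$, and define

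$$\rho_q=\sum_{n>0}2(E_n-E_0)|\langle n|\sigma_q|0\rangle|^2\,\delta_{E_n-E_0}.$$

By the double-commutator sum rule, its mass is $4g\langle\sigma_0^x\rangle\le4g$. It is determined by

$$\int\frac{\sin Et}{E}\,d\rho_q(E)=i\sum_je^{iq\cdot j}\langle[\sigma_j(t),\sigma_0]\rangle.$$

By (A) and (D), the right side has a thermodynamic limit. This limit is continuous in $q$, and continuous in $g$ at every $g\ge g_c$. The measures have the same properties when tested against continuous functions on $[0,\infty)$ that vanish at infinity. With $\rho=\rho_0$,

$$\chi_g(\zeta)=\int\frac{d\rho(E)}{E^2-\zeta^2}. \tag{4}$$

For $0<\theta\le\pi/2$, the integrand has argument in $[0,\pi-2\theta]$. Its modulus lies between $(E^2+r^2)^{-1}$ and $[(E^2+r^2)\sin\theta]^{-1}$. Projecting onto the bisector of this sector gives

$$0\le\arg\chi_g(\zeta)\le\pi-2\theta,\qquad \sin\theta\le\frac{|\chi_g(\zeta)|}{\chi_g(ir)}\le\frac1{\sin\theta}. \tag{5}$$

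Since $\chi_g(ir)\le4g/r^2$, it follows that $F\to0$ as $g\to0$.

### An expansion for two copies

Take a finite graph $V$ with couplings $J_e>0$, and a subset $V_0\subset V$. Let two spin configurations $\sigma,\sigma'$ agree on $V_0$ and have weight $\prod_e e^{J_e(\sigma_e+\sigma'_e)}$, where $\sigma_e$ is the product of the spins at the ends of $e$. This is a ferromagnet on two copies of $V$ glued along $V_0$. A magnetic field is represented by a ghost vertex in $V_0$ with spin $+1$. Put

$$\tau=\sigma\sigma',\qquad p_v=\langle\tau_v\rangle,\qquad D_{ab}=\langle\sigma_a(\sigma_b-\sigma_b')\rangle.$$

The next lemma collects random-current relations of the kind used in Refs. [12,13,17,18]. We include a direct proof. The factor $\cosh^{-2}J_e$ in part (b) is what permits the continuous-time limit.

**Lemma 1.** *There is a random set $S\subset V\setminus V_0$ with the following properties, where $X_{abv}=\mathbb E[\langle\sigma_a\sigma_b\rangle_S\mathbf 1_{v\notin S}]$.*

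*(a) $\mathbb P(v\notin S)=p_v$ and $\mathbb E\langle\sigma_a\sigma_b\rangle_S=D_{ab}$. For every set $A$, $\mathbb P(A\subset S)\le2\,\mathbb P(\sum_{v\in A}\tau_v\le0)$.*

*(b) $X_{abv}\le p_vD_{ab}$. If $e=bv$ is an edge and $p_v\le1/2$, then $X_{abv}\le2p_vD_{ab}/\cosh^2J_e$.*

*(c) If $V_0$ consists of the ghost alone, then $X_{abv}\le\langle\sigma_a;\sigma_b\sigma_v\rangle$.*

*Proof.* Expand the weight using

$$e^{J_e(\sigma_e+\sigma'_e)}=1+\mathbf 1_{\tau_e=1}\,(e^{2J_e\sigma_e}-1).$$

Call $e$ open when the second term is chosen. For a fixed set of open edges, the sums over $\tau$ and $\sigma$ separate. The variable $\tau$ equals $1$ on clusters meeting $V_0$, and is an independent fair sign on each other cluster.

The sum over $\sigma$ factorizes over clusters. It is nonnegative with any product of spins inserted, because $e^{2J\sigma_e}-1=(\cosh2J-1)+\sigma_e\sinh2J$. We thus obtain a probability distribution of open edges. Write $[\,\cdot\,]$ for the normalized $\sigma$ sum at fixed open edges, and let $S$ be the union of the clusters that do not meet $V_0$. Given $S$, resumming its internal edges restores two independent free Ising models on $S$.

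The first and last claims in (a) follow from the law of $\tau$. Also,

$$D_{ab}=\langle\sigma_a\sigma_b(1-\tau_b)\rangle=\mathbb E\big(\mathbf 1_{b\in S}[\sigma_a\sigma_b]\big).$$

By spin-flip symmetry, only configurations with $a,b$ in the same cluster contribute. Conditioning on $S$ completes (a).

Let $w(U)\ge0$ be the contribution to $D_{ab}$ from configurations in which this cluster has vertex set $U$. Resumming outside $U$ gives

$$X_{abv}=\sum_{U\not\ni v}w(U)p(U),\qquad p(U)=\langle\tau_v\rangle_{V\setminus U},$$

where both copies of $U$ have been deleted from the glued system. Griffiths' inequality gives $p(U)\le p_v$, which proves the first bound in (b).

If $p_v\le1/2$, then $p(U)\le2p_v(1-p(U))$. The sum $\sum_{U\not\ni v}w(U)(1-p(U))$ involves only configurations with $b,v\in S$ and $e$ closed. It is therefore at most

$$\mathbb E\big[\mathbf 1_{b,v\in S}(\mathcal Z_{S\setminus e}/\mathcal Z_S)^2\langle\sigma_a\sigma_b\rangle_{S\setminus e}\big]\le D_{ab}/\cosh^2J_e.$$

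Here $\mathcal Z$ denotes a partition function, and we used $\mathcal Z_S/\mathcal Z_{S\setminus e}\ge\cosh J_e$.

In (c) the copies are independent, so $p(U)=\langle\sigma_v\rangle_{V\setminus U}^2$. Hence

$$\langle\sigma_a;\sigma_b\sigma_v\rangle=\mathbb E\big(\mathbf 1_{a\in S}[\sigma_a\sigma_b\sigma_v]\big)\ge\sum_{U\not\ni v}w(U)\langle\sigma_v\rangle_{V\setminus U}\ge X_{abv}.\qquad\square$$

Apply the lemma to the halves $t\ge0$ and $t\le0$ of the space-time lattice, glued at $t=0$, with the couplings inside $V_0$ halved. For $a=(0,T)$ and $b=(j,s)$, $D_{ab}$ converges to

$$D(j,s)=G(j,T-s)-G(j,T+s)\ge0.$$

In particular, $G(j,t)$ decreases with $|t|$, also at finite $L$. This is the Messager–Miracle-Solé monotonicity [19].

Set $Z_q(t)=\int e^{-Et}d\rho_q(E)$ and $Z=Z_0$. The spatial Fourier transform of $G(j,t)-G(j,t')$ is $\frac12\int_t^{t'}Z_q$. For $0\le t<t'$ this transform is continuous and has nonnegative coefficients. It therefore converges absolutely and is largest at $q=0$. Second-order perturbation theory in (C) gives $\int E^{-2}d\rho_q\le1/\varepsilon(q)$. Together these facts yield

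$$G(j,t)=\int_qe^{iq\cdot j}K_q(t),\qquad K_q(t)=\frac12\int_t^\infty Z_q(u)\,du,\qquad Z_q(u)\le\min\Big\{Z(u),\frac1{\varepsilon(q)u^2}\Big\}. \tag{6}$$

Since $Z\le4g$,

$$K_q(t)\lesssim\min\{|q|^{-1},\,|q|^{-2}t^{-1}\}. \tag{7}$$

### Positive response on both sides

For $g>g_c$, let $\Delta=\inf\operatorname{supp}\rho$ be the gap seen by the drive. Use (F) with $S=\{t>0\}$ and sum over the position of $z$. This gives $K_0(T+T')\le K_0(T)K_0(T')$. As $T'\to\infty$, $K_0(T+T')/K_0(T')\to e^{-\Delta T}$. Since $\chi_g(0)=2\int_0^\infty K_0$, we obtain the first inequality in

$$2/\Delta\le\chi_g(0)\le4g/\Delta^2. \tag{8}$$

The second follows from (4). In particular, $\Delta\to0$ as $g\downarrow g_c$.

By (A), (B), and dominated convergence, $\chi_g(0)$ is continuous for $g>g_c$. Rescaling time and using Griffiths' inequality shows that $g\chi_g(0)$ is nonincreasing. Thus $\chi_g(0)$ takes every positive value, and (5) gives $F\to0$ as $g\to\infty$.

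For $E\ge2r$, one has $\mathrm{Re}(E^2-\zeta^2)^{-1}\ge4/(5E^2)$. Choose $g>g_c$ with $\chi_g(0)=1/r$. Then $\Delta\ge2r$, so $F(g)\ge4/(5r)$.

On the ordered side, fix a small $g$. By (E) and continuity in $q$, $\rho$ is supported away from zero. It is nonzero by (6), because $G(0,0)>0$. The same estimate gives $F(g)\ge\frac45\chi_g(0)>0$ for small $r$. This proves (3).

### Spectral weight at the critical point

**Proposition 1.** *At $g=g_c$:*

- *for $d\ge4$, $\rho(\{0\})>0$;*
- *for $d=3$, $Z(t)\ge t^{-o(1)}$ as $t\to\infty$;*
- *for $d=2$, $\limsup_{t\to\infty}tZ(t)>0$;*
- *for $d=1$ and every $\alpha>2/5$, $Z(t)\ge t^{-\alpha}$ along a sequence $t\to\infty$.*

*Proof.* Let $C(t)=G(0,t)$ at $g_c$. Fix $s_0\ge1$ with $C(2s_0)<1/2$, and define

$$\nu(ds)=\delta_{s_0}(ds)+\mathbf 1_{s>s_0}C(2s)\,ds.$$

*Step 1: a correlation inequality.* We claim that, for $g_c\le g\le2g_c$, $T\ge2s_0$, and $T'>0$,

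$$G(l,T+T')\lesssim\int\nu(ds)\sum_{|i-j|\le1}D(i,s)\,G(l-j,s+T'), \tag{9}$$

provided the right side is finite when $D(i,s)$ is replaced by $G(i,T-s)$.

Work in a finite space-time box with free boundary and $h=0$, folded at $t=0$. Apply (F) to $S\cap\{t\ge s_0\}$, with $a=(0,T)$ and $z=(l,-T')$, and average over $S$. For small time step $\delta$, Griffiths' inequality gives $p_v\le C(2s)+o(1)\le1/2$ at times $s\ge s_0$. In particular, $a\in S$ with probability at least $1/2$.

There are three kinds of boundary edge $bv$.

1. A spatial edge with $v\notin S$ contributes a coefficient at most $\delta\,p_vD_{ab}$.
2. A temporal edge within $t\ge s_0$, with $v\notin S$, contributes at most $8g\delta\,p_vD_{ab}$. This uses Lemma 1(b) and $\cosh^{-2}J_t\le4g\delta$.
3. An edge leaving $t\ge s_0$ contributes at most $D_{ab}$.

As $\delta\to0$, the first two kinds give the continuous part of $\nu$, and the third gives its atom. Finite-box correlations are bounded by their infinite-volume values. Dominated convergence then proves (9).

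*Step 2: summing over space.* Let $\bar Z(T)=T^{-1}\int_0^TZ$. Since $Z$ decreases, considering $s\le T/2$ and $s>T/2$ separately gives

$$\sum_iD(i,s)=\frac12\int_{|T-s|}^{T+s}Z\le2\min(s,T)\bar Z(T).$$

For $g>g_c$, sum (9) over $l$, divide by $K_0(T')$, and let $T'\to\infty$. We find

$$e^{-\Delta T}\lesssim\bar Z(T)\int\min(s,T)\,\nu(ds). \tag{10}$$

Letting $g\downarrow g_c$ shows that (10) also holds at $g_c$, with left side $1$.

*Step 3: improving the decay of $C$.* At $g_c$, put

$$B(t)^2=\sum_jG(j,t)^2=\int_qK_q(t)^2.$$

Suppose for this step that $B(0)<\infty$ and $tB(t)^2\to0$. Then $C(t)\le B(t)\lesssim(1+t)^{-1/2}$, so the finiteness condition for (9) holds by Cauchy–Schwarz. Also,

$$\eta(T):=\sup_{t\ge T/4}tB(t)^2+B(T)\int_0^TB(t)\,dt\longrightarrow0.$$

For $s\le T/2$, the Fourier transform of $D(\cdot,s)$ is at most $sZ_q(T/2)\le(8s/T)K_q(T/4)$. Thus $\|D(\cdot,s)\|_2\le(8s/T)B(T/4)$. For all $s$, we have $\|D(\cdot,s)\|_2\le B(|T-s|)$.

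Take $l=0$ and $T'=T$ in (9), apply Cauchy–Schwarz, and split the integral at $T/2$ and $2T$. Up to constants, the three pieces are bounded by

$$\frac{B(T/4)^2}{T}\Big(1+\int_0^TsC(s)\,ds\Big),\qquad C(T)B(T)\int_0^TB,\qquad\int_{2T}^\infty C(s)B(s/2)^2\,ds.$$

Because $C(T)\le2T^{-2}\int_0^TsC(s)\,ds$, we conclude that

$$C(2T)\lesssim\eta(T)\left[\frac{1+\int_0^TsC(s)\,ds}{T^2}+\int_T^\infty\frac{C(s)}s\,ds\right]. \tag{11}$$

Fix $0<\kappa<1$. For $R\ge1$, define

$$w_R(t)=t^{1/2}\min(t,R)^{3/2-\kappa},\qquad N_R=\sup_tw_R(t)C(t)<\infty.$$

The ratio $w_R(s)/w_R(T)$ is at least $(s/T)^{2-\kappa}$ for $s\le T$, and at least $(s/T)^{1/2}$ for $s\ge T$. Equation (11) therefore gives

$$w_R(2T)C(2T)\lesssim\eta(T)(1+N_R),$$

with a constant independent of $R$. Choose $T_0\ge2s_0$ so that this bound is at most $(1+N_R)/2$ for $T\ge T_0$. Then $N_R\le\max\{4T_0^2,(1+N_R)/2\}$, and so $N_R\le4T_0^2$. Letting $R\to\infty$ and using (10), we obtain

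$$C(t)\lesssim t^{-2+\kappa},\qquad\bar Z(T)\gtrsim T^{-\kappa}\qquad\text{for every }0<\kappa<1. \tag{12}$$

*Step 4: the four cases.* For $d\ge4$, Eq. (7) gives $B(0)<\infty$ and $K_q(t)\lesssim|q|^{-7/4}t^{-3/4}$. Hence $B(t)\lesssim t^{-3/4}$ and $\eta(T)\lesssim T^{-1/2}$. Inserting (12) into (11) gives $C(t)\lesssim t^{-5/2+\kappa}$. Thus $\int s\,\nu(ds)<\infty$, and (10) yields $\rho(\{0\})=\lim_T\bar Z(T)>0$.

For $d=3$, again $B(0)<\infty$. There is nothing to prove unless $Z(t)\to0$. Equation (6) gives

$$K_q(t)\lesssim\min\{\sqrt{Z(t)}/|q|,\ 1/(|q|^2t)\},\qquad tB(t)^2\lesssim\sqrt{Z(t)}.$$

So (12) applies. The claim follows from $\bar Z(t^2)\le4g_c/t+Z(t)$.

For $d=2$, suppose that $z_t=\sup_{u\ge t}uZ(u)$ tends to zero. Equation (6) gives

$$K_q(t)\lesssim z_t\Psi(z_t|q|^2t),\qquad\Psi(y)=\int_y^\infty\min(u^{-1},u^{-2})\,du.$$

Since $\Psi$ is square integrable, $tB(t)^2\lesssim z_t\to0$. Also $B(0)\le B(1)+2g_c<\infty$. Hence (12) applies. This contradicts $\bar Z(T)\lesssim T^{-1}\ln T$.

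For $d=1$, suppose $Z(t)\lesssim t^{-\alpha}$ for some $2/5<\alpha<1$. Then (6) gives $K_q(0)\lesssim|q|^{-\beta}$, where $\beta=2(1-\alpha)/(2-\alpha)<3/4$. Integrating against the Fejér kernel gives $\sum_{|j|\le\ell}G(j,0)\lesssim\ell^\beta$, contrary to (E). $\square$

Since $(1+x^2)e^{-x}\le1$ for $x\ge0$, these estimates transfer to the susceptibility:

$$Z(1/\omega)\le\omega^2\chi_g(i\omega)\le4g. \tag{13}$$

In particular, $\chi_{g_c}(i\omega)\uparrow\infty$ as $\omega\downarrow0$ in every dimension.

### The ordered phase

For $d\ge2$, fact (E) gives no information near $g_c$. The following estimate takes the place of a gap there.

**Proposition 2.** *For almost every $g<g_c$ there is $\gamma<\infty$ such that $\chi_g(i\omega)\lesssim|\ln\omega|^\gamma$ as $\omega\to0$.*

We call these fields *regular*.

*Proof.* For $d=1$, use (E). Let $d\ge2$. Constants may now depend on $g$.

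*Step 1: response of a spin pair.* Define

$$\Phi(k)=\sum_j\int dt\,\langle\sigma_{(j,t)};\sigma_{(0,0)}\sigma_{(ke_1,0)}\rangle.$$

Restore an exchange coupling $J$ in (1). At finite $L$ and $h>0$, $\partial m/\partial J=d\cdot\Phi(1)$. The integrand defining $\Phi$ is nonnegative, and $0\le m\le1$. Fatou's lemma therefore gives $\int\Phi(1)\,dJ\le1$ in the limiting state. Rescaling shows that $\Phi(1)<\infty$ for almost every $g$ at $J=1$. Fix such a $g<g_c$.

Following Lebowitz [20], take two independent copies and three vertices $b,y,v$, and observe that

$$\big\langle(\sigma_a-\sigma'_a)(\sigma_b\sigma_y-\sigma'_b\sigma'_y)(1-\tau_y\tau_v)\big\rangle\ge0.$$

Indeed, conditional on $\tau$, this is a nonnegative multiple of a ferromagnetic correlation. Expanding it and using $\langle\sigma_y\sigma_v\rangle\ge m^2$ gives

$$m^2\langle\sigma_a;\sigma_b\sigma_v\rangle\le\langle\sigma_a;\sigma_b\sigma_y\rangle+\langle\sigma_a;\sigma_y\sigma_v\rangle.$$

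Thus $\Phi(k+k')\le m^{-2}[\Phi(k)+\Phi(k')]$. Repeated halving shows that $\Phi(k)$ grows at most polynomially.

*Step 2: concentration at equal times.* Let $W=\sum_jf_j\sigma_j$, where $f$ has finite support, zero sum, and $|f_j|\le2$. We use a form of Herbst's argument. At finite $L$, consider the normalized state proportional to $e^{\xi W/2}|0\rangle$, with $0\le\xi\le1$. By the double-commutator identity, its excess energy is

$$g\sum_j(\cosh\xi f_j-1)\langle\sigma_j^x\rangle_\xi\lesssim\xi^2\|f\|_2^2.$$

Apply (C) to multiples of $f$ and optimize over the multiple. This gives $\langle W\rangle_\xi\lesssim\xi\|f\|_2\sqrt{Q(f)}$. Since $\langle W\rangle_\xi=\partial_\xi\ln\langle e^{\xi W}\rangle$,

$$\ln\langle e^{\xi W}\rangle\lesssim\xi^2\|f\|_2\sqrt{Q(f)}. \tag{14}$$

The bound passes to infinite volume.

For large $n$, let $A=\{e_1,2e_1,\dots,n^3e_1\}$, and let $\Lambda\supset A$ be a cube of side $\lceil e^n\rceil$. Given signs $s_j$, choose

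$$f=s\mathbf 1_A-\Big(\sum_As_j\Big)\mathbf 1_\Lambda/|\Lambda|.$$

Then $\|f\|_2^2\lesssim n^3$ and $|\hat f(q)|\lesssim n^3\min(1,e^n|q|)$. Since $d\ge2$, we have $Q(f)\lesssim n^7$. Apply (14) to $\pm f$, with $\xi$ a small multiple of $n^{-2}$. It shows that $|W|\le m^2n^3/6$ except with probability $O(e^{-cn})$.

By (7), the average spin in $\Lambda$ has variance $O(e^{-n})$. To see this, split its Fourier integral at $|q|=e^{-n}$. Chebyshev's inequality now gives, uniformly in the signs,

$$\mathbb P\Big(\Big|\sum_As_j(\sigma_j-m)\Big|>m^2n^3/3\Big)\lesssim e^{-cn}.$$

For independent copies, apply this first to $\sigma'$ with $s_j=1$, and then to $\sigma$ with $s_j=\sigma'_j$. Outside the two exceptional events, $\sum_A\tau_j\ge m^2n^3/3>0$. Hence $\mathbb P(\sum_A\tau_j\le0)\lesssim e^{-cn}$.

*Step 3: summing the correlations.* Use Lemma 1 with only the ghost glued, $b=(0,0)$, and $A$ at time zero. Either $A\subset S$, or some $v\in A$ lies outside $S$. Parts (a) and (c) give, after taking limits,

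$$\langle\sigma_a;\sigma_b\rangle\le\sum_{v\in A}\langle\sigma_a;\sigma_b\sigma_v\rangle+O(e^{-cn}).$$

Sum over a space-time box of radius $\ell$, taking $n$ to be a sufficiently large multiple of $\ln\ell$. Step 1 yields

$$\sum_{|j|\le\ell}\int_0^\ell G(j,t)\,dt\lesssim(\ln\ell)^\gamma. \tag{15}$$

Finally, $\chi_g(i\omega)$ is the sum over $j$ of

$$2\int_0^\infty G(j,t)\cos\omega t\,dt=i\int_0^\infty e^{-\omega t}\langle[\sigma_j(t),\sigma_0]\rangle\,dt.$$

By (D), the sites with $|j|>\omega^{-2}$ contribute $o(1)$. Since $G(j,t)$ decreases to zero, the left side is at most $2\int_0^{\pi/(2\omega)}G(j,t)\,dt$. Equation (15), with $\ell=\omega^{-2}$, completes the proof. $\square$

### From spectral weight to phase lag

Let $\phi(r)=\arg\chi_g(re^{i\theta})$. Integrate the Cauchy–Riemann equation $\partial_\theta\arg\chi_g=r\partial_r\ln|\chi_g|$ over an annular sector, and use (5). This gives a form of Bode's gain–phase relation [21]:

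$$\int_r^1\phi(s)\frac{ds}s=\Big(\frac\pi2-\theta\Big)\ln\frac{\chi_g(ir)}{\chi_g(i)}+O(1). \tag{16}$$

The error depends only on $\theta$.

*Proof of (i).* Dominated convergence in (4) gives $\zeta^2\chi_{g_c}(\zeta)\to-\rho(\{0\})<0$. Hence

$$F(g_c)\sim-\rho(\{0\})\,r^{-2}\cos2\theta.$$

Together with (3), this proves double resonance for all small $r$.

For $g$ slightly above $g_c$, take $T=1/\Delta$ in (10). Since $\int s\,\nu(ds)<\infty$, Cauchy–Schwarz gives

$$1\lesssim\bar Z(1/\Delta)\le\Delta\int E^{-1}d\rho\le\Delta\sqrt{4g\chi_g(0)}.$$

Thus $c_1\Delta^{-2}\le\chi_g(0)\le4g\Delta^{-2}$ for some $c_1>0$. Choose $g$ with $\chi_g(0)=c_1/(4r^2)$. Then $2r\le\Delta\lesssim r$ and $F(g)\ge c_1/(5r^2)$. The upper bound $P_+\lesssim r^{-2}$ follows from (5), using (13) for $g\le2g_c$ and the boundedness of $\chi_g(0)$ for larger $g$.

*Proof of (ii).* Proposition 1 and (13) give $\chi_{g_c}(ir)=r^{-2+o(1)}$. By (16), the logarithmic mean of $\phi$ tends to $\pi-2\theta$, its largest possible value. Therefore $\phi\to\pi-2\theta$ along a set of density one. Equation (5) gives $F(g_c)=-r^{-2+o(1)}$ there.

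*Proof of (iv).* By Proposition 1, (13), and (16), the logarithmic mean of $\phi$ at $g_c$ has upper limit at least $\frac85(\frac\pi2-\theta)\ge8\pi/15$. Hence $\phi\ge31\pi/60$ on a set of positive upper density. On this set, $F(g_c)\le-c\chi_{g_c}(ir)\to-\infty$.

*Proof of (v).* At a regular $g<g_c$, Proposition 2 and (16) show that $\phi\to0$ along a set of density one. On that set, eventually,

$$F(g)\ge\tfrac12\sin\theta\,\chi_g(ir).$$

The function $\chi_g(ir)$ increases as $r\downarrow0$ and is continuous in $g$ at $g_c$. Its limit $\chi_g(i0^+)$ therefore tends to infinity as $g\uparrow g_c$. Take a sequence of regular fields increasing to $g_c$. A diagonal construction gives one set of density one that is eventually contained in each of the corresponding sets. This proves the ordered-side claim.

For $g>g_c$, we have $F(g)\to\chi_g(0)$ as $r\to0$. The other claim then follows from (B).

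### The square lattice

For $d=2$, Proposition 1 still allows a phase lag just below $\pi/2$. We handle this case by comparing the critical response directly with the ordered one.

**Lemma 2.** *Let $Y$ be analytic in the upper half-disk of radius $r_0$ and real on the imaginary axis. Suppose that $\mathrm{Im}\,Y\le M$ in the right quarter-disk, with $M\ge0$, and that $\limsup\mathrm{Im}\,Y\le0$ at each point of $(0,r_0)$. Then*

$$Y(i\omega)+\frac{2M}\pi\ln\frac{r_0^2+\omega^2}{r_0^2-\omega^2}$$

*is nondecreasing for $0<\omega<r_0$.*

*Proof.* Subtract $(2M/\pi)\ln[(r_0^2+\zeta^2)/(r_0^2-\zeta^2)]$ from $Y$. The subtracted function has imaginary part $M$ on the arc and zero on both straight sides. By the maximum principle, the difference has nonpositive imaginary part in the quarter-disk. That imaginary part vanishes on the imaginary axis, so the Cauchy–Riemann equations give the claim. $\square$

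*Proof of (iii).* Suppose the statement is false. Then there are $\lambda,r_0,\theta_0>0$ such that

$$F(g_c)>\lambda\min(P_-,P_+)>0\qquad(0<r<r_0,\ 0<\theta<\theta_0). \tag{17}$$

We may assume that $\theta_0\le\pi/6$ and that (3) holds throughout this sector.

Put $u_g(\zeta)=-i\zeta\chi_g(\zeta)$ and $u_c=u_{g_c}$. By (4), these functions have positive real part in the upper half-plane and are real on the imaginary axis. Moreover,

$$\mathrm{Im}\,u_g=\Gamma\,\mathrm{Im}\,\chi_g-\Omega F(g). \tag{18}$$

In the sector, (17) implies $\arg u_c<\theta$. Lemma 2, applied to $\ln u_c$, shows that $u_c(i\omega)$ has a finite limit $u_*$ as $\omega\to0$. Proposition 1 and (13) give $u_*>0$.

The critical measure $\rho$ has no atom at any $E\in(0,r_0)$. Such an atom would force $F(g_c)\to-\infty$ along $\zeta=E+(1+i)\Gamma$, contrary to (17). Dominated convergence then gives $\Gamma|\chi_{g_c}(\zeta)|\to0$ as $\zeta$ approaches any point of $(0,r_0)$.

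Fix a regular $g<g_c$, and define

$$Y=\frac\pi\lambda u_c-\ln(1+u_g).$$

In the sector, (3) gives $\Omega P_+\ge1/2$. Using (17) and (18), we find

$$-\arg(1+u_g)\le\min(\Omega P_-,\pi/2)\le\pi\Omega\min(P_-,P_+)\le\frac\pi\lambda\Omega F(g_c).$$

It follows that $\mathrm{Im}\,Y\le(\pi/\lambda)\Gamma\,\mathrm{Im}\,\chi_{g_c}$ there. This verifies the boundary condition of Lemma 2.

By (5), $\Gamma|\chi_{g_c}|\le u_c(ir)$ in the sector, and $|u_c|\le u_c(ir)/\sin\theta_0$ in the rest of the quarter-disk. Since $u_c(ir)$ is bounded, $\mathrm{Im}\,Y$ has an upper bound independent of $g$.

Proposition 2 gives $u_g(i0^+)=0$. Lemma 2 therefore implies

$$\frac\pi\lambda u_*\le\frac\pi\lambda u_c(i\omega)-\ln[1+u_g(i\omega)]+O(\omega^2),$$

uniformly in $g$. Let $g\uparrow g_c$ through regular fields, and then let $\omega\downarrow0$. We obtain $\ln(1+u_*)\le0$, contradicting $u_*>0$. This completes the proof of the theorem. $\square$

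## III. Summary

We have proved that the in-phase linear response of the nearest-neighbor quantum Ising ground state shows double resonance at arbitrarily low frequencies in every dimension. This establishes the proposal of Ref. [5], in the sense of Eq. (2), for short-range models, including the chain and the square lattice, where mean-field theory does not apply. For $d\ge4$, the effect occurs at every sufficiently low frequency, and gap–frequency matching on the paramagnetic side holds up to constant factors.

The theorem concerns the in-phase component. It does not establish two peaks in the modulus of the response, the quantum indicator used in Ref. [5], and it does not treat nonlinear driving or classical dynamics. For $d\le3$ we have not covered every low frequency. For $d=2$ we also have not controlled how slowly the drive must be switched on, or shown that the ordered peak diverges along the frequencies in (iii). The exceptional frequencies in (v) would disappear given a finite susceptibility throughout the ordered phase, as is known for the classical Ising model [22].
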